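\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sa}{{\mathsf a}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Homogenization of Hamilton-Jacobi equations\\ across a two-scale interface.\\ Sharp error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimal control problems whose dynamics and running costs jump across a comb-shaped interface of amplitude $\eta$ and period $\eta\epsilon$. Achdou and Tchou proved that, as $\eta=\epsilon\to0$, the value function converges to the solution of a flux-limited transmission problem. We find the sharp rate, the two parameters being independent. Under their assumptions, the uniform error is $O(\eta)$ as soon as $\epsilon$ is below a positive threshold, because the flux limiter reaches its limiting value at a finite ratio of the two scales. When the data are Lipschitz functions of the state, the error is $O(\sqrt\eta+\epsilon)$, and both terms are optimal. The estimates in $\eta$ extend to periodic interfaces of arbitrary shape in any dimension.
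\end{abstract}

\section{Introduction}

The purpose of this paper is to measure the error made when a finely oscillating interface between two controlled media is replaced by a flat one carrying an effective transmission condition. The interface that we have in mind is a comb in the plane, whose teeth have a length close to $2\eta$ and are repeated with the period $\eta\epsilon$. Let $v_{\eta,\epsilon}$ be the value function of the corresponding discounted problem. For dynamics and costs that are constant on each side, Y.~Achdou and N.~Tchou \cite[Theorem 4.1]{AT} proved that $v_{\epsilon,\epsilon}$ converges locally uniformly to a function $v$, and identified the flux limiter $E$ in the equation for $v$. They also indicated, without a proof, that data depending on the state could be handled.

That result followed the work of Achdou, Oudet and Tchou \cite{AOT} on interfaces with a single scale. Related limits were obtained by Galise, Imbert and Monneau \cite{GIM} for a perturbation localized on a line, and by Achdou and Le~Bris \cite{ALB1,ALB2} for point and longitudinal defects. The limiting problems belong to the theory developed in \cite{IM,BBCI,BC}. These homogenization results rest on correctors and perturbed test-functions, and they do not provide a rate.

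For a convex Hamiltonian that is periodic in all directions, the rate $O(\epsilon^{1/3})$ of \cite{CDI} was improved by Cooperman \cite{Coo}, and the optimal rate $O(\epsilon)$ was obtained by Tran and Yu \cite{TY} from a curve cutting argument of Burago \cite{Bur}. Han and Jang \cite{HJ} added a slow variable and obtained $O(\sqrt\epsilon)$ by freezing it on short time intervals. We borrow both ideas. They have been extended to perforated domains, Neumann conditions and obstacle problems \cite{HJMT,MN,SY}, but we know of no error estimate for an interface. In that case, pieces of curves can only be translated tangentially, and the periodicity cell of the comb becomes infinitely long as $\epsilon\to0$.

We will see that, in the setting of \cite{AT}, the error is of the order of $\eta$ and contains no term in $\epsilon$ once $\epsilon$ is small enough. In particular, the two scales need not separate for the limit to be $v$. This depends on the smoothness of the ends of the teeth, and fails for square teeth. When the data depend on the state, a term in $\epsilon$ appears and the rate in $\eta$ is slower; we determine both.

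The rest of \S~1 contains the setting and the main results. In \S~\ref{s:eta}, we compare the problem for an arbitrary periodic interface with a flux-limited problem whose limiter depends on the cell. In \S~\ref{s:eps}, we study the limiter of the comb as $\epsilon\to0$. Lower bounds are given in \S~\ref{s:opt}. Each of these sections begins with its main result.

\subsection{The geometry}

Let $d\ge2$, write $x=(x_1,x')\in\R\times\R^{d-1}$ and set $\Gamma=\{x_1=0\}$. A \emph{geometry} $\cG=(D^L,D^R,\cZ)$ consists of two closed sets covering $\R^d$ and of a subgroup $\cZ$ of $\Gamma$ whose translations preserve both sets. It has \emph{size $\eta$} if
\[
D^L\subset\{x_1\le\eta\},\qquad D^R\subset\{x_1\ge-\eta\},\qquad \operatorname{dist}(x,\cZ)\le\eta\quad\text{for all }x\in\Gamma .
\]

To describe the comb, take $d=2$, $a<b<a+1$, $\theta=b-a$, and a continuous $1$-periodic function $g$ with $g(a)=g(b)=0$. Set $\Sigma^L=\R\times([a,b]+\Z)$ and $\Sigma^R=\R\times([b,a+1]+\Z)$. For $-\infty\le s'<s\le+\infty$, let $\cG(s,s')$ be given by $\cZ=\Z e_2$ and
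\[
D^L=\{y\in\Sigma^L:\ y_1\le s+g(y_2)\}\cup\{y\in\Sigma^R:\ y_1\le s'+g(y_2)\},
\]
the set $D^R$ being obtained by reversing both inequalities. With $N=1/\epsilon$, we put
\[
\cG_N=\cG(N,-N),\quad \cG^+=\cG(N,-\infty),\quad \cG^-=\cG(+\infty,-N),\quad \cG^0=\cG(+\infty,-\infty).
\]
Thus $\cG^\pm$ keep only one end of the teeth and depend on $N$ only through a translation, while $\cG^0$ is a laminate. The comb $\cG_{\eta,\epsilon}$ is $\cG_N$ dilated by the factor $\eta\epsilon$. We always take $0<\eta,\epsilon\le1$, so it has size $\eta(1+\|g\|_\infty)$.

The following condition is part of the assumptions of \cite{AT}. It makes the interface a $C^1$ curve, and is in force only where we say so.
\begin{description}
\item[{[G]}] $g$ is $C^1$ outside $\{a,b\}+\Z$, $\ \lim_{t\to a}g'(t)=+\infty$ and $\lim_{t\to b}g'(t)=-\infty$.
\end{description}

\subsection{The optimal control problem}

\subsubsection{Standing assumptions}
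For $i=L,R$, the controls $\sa$ range over a compact metric space $A^i$.
\begin{description}
\item[{[H0]}] $f^i:\R^d\times A^i\to\R^d$ and $\ell^i:\R^d\times A^i\to\R$ are continuous and bounded by $M$.
\item[{[H1]}] $|f^i(x,\sa)-f^i(z,\sa)|+|\ell^i(x,\sa)-\ell^i(z,\sa)|\le\omega(|x-z|)$ for a concave modulus of continuity $\omega\le4M$.
\item[{[H2]}] The sets $\{(f^i(x,\sa),\ell^i(x,\sa)):\sa\in A^i\}$ are convex.
\item[{[H3]}] $B(0,\delta_0)\subset f^i(x,A^i)$ for all $x$, where $\delta_0>0$.
\end{description}
The data are called \emph{constant} if $\omega=0$; this is the case treated in \cite{AT}. The discount rate is $\lambda>0$. Unless stated otherwise, $C$ depends only on $d$, $M$, $\delta_0$, $\lambda$ and $\|g\|_\infty$.

\subsubsection{The value function}
Let $\cL^i(x,w)=\min\{\ell^i(x,\sa):f^i(x,\sa)=w\}$, with $\min\emptyset=+\infty$. This function is convex in $w$ and conjugate to the Hamiltonian $H^i(x,p)=\sup_w(-p\cdot w-\cL^i(x,w))$. Set
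\[
\cL_\cG(x,w)=\min\{\cL^i(x,w):\ i\text{ such that }x\in D^i\}.
\]
Given a Lagrangian $\cL$, a \emph{trajectory} is a Lipschitz curve $y$ with $\cL(y,\dot y)<\infty$ a.e. Its \emph{cost} on $[0,T]$ is $J(y)=\int_0^T\cL(y,\dot y)\,dt$. The value function of $\cL$ is
\[
x\mapsto\inf_{y(0)=x}\int_0^\infty e^{-\lambda t}\cL(y,\dot y)\,dt .
\]
We write $v_\cG$ for that of $\cL_\cG$, and $v_{\eta,\epsilon}$ if $\cG=\cG_{\eta,\epsilon}$. By measurable selection, $v_{\eta,\epsilon}$ is the value function of \cite{AT}: on the interface, either medium may be used, but not a mixture of both.

\subsection{The effective problem}

A \emph{loop} is a curve $y:[0,T]\to\R^d$, $T>0$, with $y(T)-y(0)\in\cZ$. We extend loops periodically modulo $\cZ$ and change their starting point freely. For $z\in\Gamma$, let $\cL^z_\cG$ be built from the constant data $\cL^i(z,\cdot)$. For $p\in\R^{d-1}$, define
\begin{equation}\label{e:E}
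E_\cG(z,p)=\sup_{\text{loops}}\ \frac1T\int_0^T\bigl(-p\cdot\dot y'-\cL^z_\cG(y,\dot y)\bigr)\,dt .
\end{equation}
This is the classical description of a critical value by closed curves, see \cite{FS}. It is unchanged by translations and dilations of $\cG$. For the comb, we set
\[
E_\epsilon=E_{\cG_N},\qquad E^\pm=E_{\cG^\pm},\qquad E=\max(E^+,E^-).
\]

\begin{remark}
The function $E$ is the flux limiter of \cite[Theorem 4.1]{AT}, with $E^+=E^{M,R}$ and $E^-=E^{L,M}$. Indeed, those functions are defined as the limits, as $\rho\to\infty$, of the ergodic constants of state-constrained problems in $\{|y_1|\le\rho\}$. By the control interpretation used in \cite[\S~2.4]{AT}, such a constant is the best long-time average of the integrand of \eqref{e:E} in the strip. A trajectory in the strip can be closed into a loop in bounded time, so the constant is the supremum \eqref{e:E} over the loops contained in the strip.
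\end{remark}

By a \emph{limiter} $\cE$ we mean either $E$, or $E_\cG$ for some $\cG$ of finite size. Put $\cL^\Gamma(z,w')=\sup_p(-p\cdot w'-\cE(z,p))$. The effective Lagrangian $\bar\cL(x,w)$ is $\cL^L(x,w)$ if $x_1<0$, $\cL^\Gamma(x,w')$ if $x_1=w_1=0$, and $\cL^R(x,w)$ otherwise. Its trajectories are called \emph{effective}, its value function is denoted by $v^\cE$, and $v=v^E$. We check in \S~\ref{s:HJ} that $v^\cE$ is a bounded viscosity solution of
\begin{equation}\label{e:HJ}
\begin{cases}
\lambda u+H^L(x,Du)=0&\text{if }x_1<0,\\
\lambda u+H^R(x,Du)=0&\text{if }x_1>0,\\
\lambda u+\max\bigl(\cE(x,D_{x'}u),\,H^{+,L}(x,Du^L),\,H^{-,R}(x,Du^R)\bigr)=0&\text{on }\Gamma .
\end{cases}
\end{equation}
Here $H^{+,L}$ and $H^{-,R}$ are defined like $H^L$ and $H^R$, with the constraints $w_1\le0$ and $w_1\ge0$ respectively. Test-functions are continuous, and $C^1$ on each closed half-space. In the setting of \cite{AT}, the bounded solution is unique, so $v$ is the limit found there. We refer to \cite{IM,BBCI,BC} for more general uniqueness results, which we do not need.

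\subsection{The main results and the general orientation}

The norm $\|\cdot\|_\infty$ is taken over the whole space.

\begin{theorem}\label{t:const}
Let the data be constant.
\begin{enumerate}
\item[(i)] For all $\eta,\epsilon\in(0,1]$, $\ \|v_{\eta,\epsilon}-v\|_\infty\le C(\eta+\epsilon)$.
\item[(ii)] Under {\rm[G]}, there is $\epsilon_0>0$, depending on the data and on $a,b,g$, such that
\[
\|v_{\eta,\epsilon}-v\|_\infty\le C\eta\qquad\text{for all }\eta\in(0,1],\ \epsilon\in(0,\epsilon_0].
\]
\end{enumerate}
\end{theorem}

Under the assumptions of \cite{AT}, both $v_{\epsilon,\epsilon}$ and $v_{\epsilon,\epsilon^q}$, for any $q>0$, therefore converge at the rate $\epsilon$. For general data, set
\[
r_\omega(\eta)=\inf_{0<\tau\le1}\Bigl(\frac\eta\tau+\tau+\omega(\tau)\Bigr).
\]
This tends to $0$ with $\eta$. It is $O(\eta^{\gamma/(1+\gamma)})$ for $\gamma$-H\"older data, hence $O(\sqrt\eta)$ for Lipschitz data.

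\begin{theorem}\label{t:var}
For all $\eta,\epsilon\in(0,1]$, $\ \|v_{\eta,\epsilon}-v\|_\infty\le C\bigl(r_\omega(\eta)+\epsilon\bigr)$.
\end{theorem}

Theorem~\ref{t:opt} shows that each term in Theorem~\ref{t:const} is optimal, and that Theorem~\ref{t:var} is optimal in every H\"older class, even under [G].

The proofs go through the intermediate function $v^{E_\epsilon}$. We first compare it with $v_{\eta,\epsilon}$ by rearranging trajectories, with constants that ignore the shape of the interface. We then compare $E_\epsilon$ with $E$. The delicate point is the identity $E_\epsilon(p)=E(p)$ for small $\epsilon$ when $E(p)$ is the lowest possible level, because almost optimal loops may then run along the whole length of the teeth.

\section{The limit $\eta\to0$ for an arbitrary periodic interface}\label{s:eta}

\subsection{Main result}

\begin{theorem}\label{t:eta}
Let $\cG$ be any geometry of size $\eta$ in $\R^d$, and let $\cE=E_\cG$.
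\begin{enumerate}
\item[(i)] $\|v_\cG-v^\cE\|_\infty\le Cr_\omega(\eta)$.
\item[(ii)] If the data are constant, then $\|v_\cG-v^\cE\|_\infty\le C\eta$.
\item[(iii)] If the data are constant and $u_0$ is Lipschitz, then the finite horizon values $\inf_{y(0)=x}\{J(y)+u_0(y(T))\}$ for $\cL_\cG$ and for $\bar\cL$ differ by at most $C(1+\|Du_0\|_\infty)\eta$, for all $x$ and $T$.
\end{enumerate}
\end{theorem}

No regularity of $D^L$ or $D^R$ is required. In particular, the theorem gives a rate for the one-scale interfaces of \cite{AOT}, under our standing assumptions.

\subsection{Comparison of trajectories}

We call a Borel Lagrangian \emph{admissible} if it is finite for $|w|\le\delta_0$, infinite for $|w|>M$, and bounded by $M$ in absolute value where it is finite. This is the case of $\cL_\cG$. A \emph{segment} is a straight path covered at the speed $\delta_0$. It is a trajectory of every admissible Lagrangian, and its duration and cost are bounded by $C$ times its length. The value function of an admissible Lagrangian is bounded by $M/\lambda$ and satisfies the dynamic programming principle. Using segments, one sees that it is $2M/\delta_0$-Lipschitz.

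\begin{definition}
A trajectory $\tilde y$ of $\cL_2$ is a \emph{$\delta$-copy} of a trajectory $y$ of $\cL_1$ if they have the same initial and final points, their durations differ by at most $\delta$, and $J_2(\tilde y)\le J_1(y)+\delta$.
\end{definition}

\begin{lemma}\label{l:step}
Let $\cL_1,\cL_2$ be admissible, with value functions $V_1,V_2$, and let $0<\tau\le1$. If every trajectory of $\cL_1$ of duration $\tau$ has a $\delta$-copy for $\cL_2$, then $V_2-V_1\le C(\delta/\tau+\tau)$.
\end{lemma}
\begin{proof}
We may assume $\delta\le\tau$. On an interval of length at most $2\tau$, discounting changes a cost by $O(\tau^2)$. If $y$ starts at $x$, dynamic programming along its copy gives
\[
V_2(x)\le\int_0^\tau e^{-\lambda t}\cL_1(y,\dot y)\,dt+e^{-\lambda\tau}V_2(y(\tau))+C(\delta+\tau^2).
\]
Minimizing over $y$, we get $(1-e^{-\lambda\tau})\sup(V_2-V_1)\le C(\delta+\tau^2)$.
\end{proof}

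Small changes of the Hamiltonians are absorbed by slowing down. Suppose that $H_2(p)\ge\delta_0|p|-M$ and $H_1(p)\le H_2(p)+\kappa(1+|p|)$. With $s=1+\kappa/\delta_0$, we have $H_1\le sH_2+C\kappa$. The conjugate functions thus satisfy
\begin{equation}\label{e:slow}
s\,\cL_2(w/s)\le\cL_1(w)+C\kappa .
\end{equation}
If \eqref{e:slow} holds along a trajectory $y$ of duration $T$, then $t\mapsto y(t/s)$ is a $C\kappa T$-copy of $y$. This copy has the same image, so it visits the same media.

\begin{lemma}\label{l:lim}
Every limiter $\cE$ has the following properties.
\begin{enumerate}
\item[(i)] $\cL^\Gamma(z,w')\le\cL^i(z,(0,w'))$ for $i=L,R$, and $\delta_0|p|-M\le\cE(z,p)\le M(1+|p|)$.
\item[(ii)] $|\cE(x,p)-\cE(z,p)|\le C\omega(|x-z|)(1+|p|)$, and $\bar\cL$ is admissible.
\item[(iii)] If $\tilde\cE$ is a limiter with $|\cE-\tilde\cE|\le\kappa(1+|p|)$, then $\|v^\cE-v^{\tilde\cE}\|_\infty\le C\kappa$.
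\end{enumerate}
\end{lemma}
\begin{proof}
(i) Move with the velocity $(0,w')$ far inside the medium $i$, and close the trajectory by a segment of bounded length. For $\cE=E$, use $\cG^-$ if $i=L$ and $\cG^+$ if $i=R$. As the duration tends to infinity, we get $\cE(z,p)\ge-p\cdot w'-\cL^i(z,(0,w'))$. This gives the first two inequalities, and the third is clear.

(ii) By [H1], \eqref{e:slow} holds between $\cL^i(x,\cdot)$ and $\cL^i(z,\cdot)$ with $\kappa=\omega(|x-z|)$. Slowing down the loops gives $\cE(x,p)\le s\cE(z,p)+C\kappa$, whence the estimate. Next, let $\cA$ be the set of pairs (mean tangential velocity, mean cost) of the loops that define $\cE(z,\cdot)$. Then $\cA\subset\overline B(0,M)\times[-M,M]$ and, by duality,
\begin{equation}\label{e:conv}
\cL^\Gamma(z,w')=\min\{c:\ (w',c)\in\overline{\operatorname{conv}}\,\cA\}.
\end{equation}
Together with (i), this proves admissibility.

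(iii) By \eqref{e:slow}, Lemma~\ref{l:step} applies in both directions with $\delta=C\kappa\tau$. Let $\tau\to0$.
\end{proof}

In the same way, [H1], Lemma~\ref{l:lim}(ii) and \eqref{e:slow} allow us to \emph{freeze} the data. A trajectory of duration $T$ contained in $B(z,\rho)$, $z\in\Gamma$, has a $C\omega(\rho)T$-copy for the data frozen at $z$, and conversely. This holds both for $\cL_\cG$ and for $\bar\cL$.

\subsection{Constant data}

In this subsection, the data are constant and we drop $z$ from the notation. We start with three observations.

First, for any limiter, an effective trajectory with both ends on $\Gamma$, of duration $T$ and displacement $(0,X)$, satisfies
\begin{equation}\label{e:jensen}
J(y)\ge T\cL^\Gamma(X/T).
\end{equation}
Indeed, $\dot y_1=0$ a.e.\ on $\{y_1=0\}$. Apply Jensen's inequality on each excursion away from $\Gamma$, then Lemma~\ref{l:lim}(i), then Jensen's inequality for $\cL^\Gamma$.

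Second, let $\cG$ have size $\eta$ and set $S=\{|x_1|\le2\eta\}$. In \eqref{e:E}, it is enough to consider loops contained in $S$. Indeed, each excursion outside $S$ can be replaced by the uniform motion along $\partial S$ with the same duration and ends, which is not more costly. A loop that never meets $S$ is replaced by a uniform motion along $\partial S$ as well.

Third, for $\cE=E_\cG$, the closure of $\cA$ is already convex. To see this, run along two loops a large number of times each, and connect them by two fixed segments.

The next lemma is a version of the argument of \cite{Bur,TY}.

\begin{lemma}\label{l:short}
Let $\cZ'$ be a group of translations preserving $D^L$, $D^R$ and a convex set $S'$. Assume that $\operatorname{dist}(x,z+\cZ')\le5$ for all $x,z\in S'$. Let a loop in $S'$ have mean velocity $w$ and mean cost $c$. Then, for every $T>0$, there is a trajectory in $S'$ whose duration, displacement and cost differ from $T$, $Tw$ and $Tc$ by at most $C$.
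\end{lemma}
\begin{proof}
The Hobby--Rice theorem \cite{HR} implies that, for $F\in L^1((0,T_0);\R^m)$, some union of at most $m+1$ intervals carries exactly one half of $\int_0^{T_0}F$. Apply it to $F=(1,\dot y,\cL_\cG(y,\dot y))$, for a trajectory $y$ in $S'$. Translate the selected pieces by elements of $\cZ'$ and join them by segments of length at most $5$. The new trajectory lies in $S'$, and its triple (duration, displacement, cost) is one half of that of $y$, up to an error $C$.

Now follow the loop during the time $2^nT$. The triple is $2^nT(1,w,c)$, up to an error bounded independently of $n$. After $n$ halvings, this error is divided by $2^n$, and the new errors add up to at most $2C$. Take $n$ large.
\end{proof}

\begin{proposition}\label{p:copy}
Let $\cG$ have size $\eta$ and $\cE=E_\cG$. Every trajectory of $\cL_\cG$ of finite duration has a $C\eta$-copy for $\bar\cL$, and conversely.
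\end{proposition}
\begin{proof}
By scaling, take $\eta=1$. The two Lagrangians coincide outside $S$. We keep the parts of the trajectory before its first and after its last visit to $S$, so we may assume that its ends $P$ and $Q$ lie in $S$.

Consider a trajectory of $\cL_\cG$. A segment of length at most $5$ closes it into a loop, of duration $T$ and displacement $(0,X)$. By \eqref{e:conv}, this loop costs at least $T\cL^\Gamma(X/T)$. The uniform motion on $\Gamma$ with the velocity $X/T$ during the time $T$, connected to $P$ and $Q$ by two segments of bounded length, is the desired copy.

Consider now an effective trajectory, and prolong it at both ends by segments reaching $\Gamma$ orthogonally. With $T$ the new duration and $(0,X)$ the new displacement, \eqref{e:jensen} holds. By \eqref{e:conv} and the last two observations, there is a loop in $S$ whose mean velocity and mean cost are within $1/T$ of $(0,X/T)$ and, from above, of $\cL^\Gamma(X/T)$. Lemma~\ref{l:short}, with $S'=S$ and $\cZ'=\cZ$, gives a trajectory of duration $T+O(1)$, displacement $(0,X)+O(1)$ and cost at most $T\cL^\Gamma(X/T)+C$. Translate it by an element of $\cZ$ so that it starts near $P$, and connect it to $P$ and $Q$ by segments.
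\end{proof}

\begin{lemma}\label{l:formula}
For any limiter, $v^\cE=c_*/\lambda$ on $\Gamma$, where
\[
c_*=\min\Bigl\{-\cE(0),\ \min_{w_1\le0}\cL^L(w),\ \min_{w_1\ge0}\cL^R(w)\Bigr\}.
\]
In particular, $v^\cE$ depends on $\cE$ only through $\cE(0)$.
\end{lemma}
\begin{proof}
Note that $-\cE(0)=\min\cL^\Gamma$. An effective trajectory starting on $\Gamma$ costs at least $c_*T$ on $[0,T]$: use \eqref{e:jensen} up to its last visit to $\Gamma$, and Jensen's inequality afterwards. The identity
\begin{equation}\label{e:laplace}
\int_0^\infty e^{-\lambda t}\cL(y,\dot y)\,dt=\lambda\int_0^\infty e^{-\lambda T}J(y|_{[0,T]})\,dT
\end{equation}
then gives $v^\cE\ge c_*/\lambda$ on $\Gamma$. Equality is reached by a uniform motion. Finally, the values on $\Gamma$ determine the others by dynamic programming.
\end{proof}

\subsection{Proof of Theorem~\ref{t:eta}}

(i) The bound by $C(\eta/\tau+\tau+\omega(\tau))$ is trivial if $\tau<\eta$, so let $\eta\le\tau\le1$. Consider a trajectory of duration $\tau$ for one of the two problems. If it avoids $S$, it is its own copy for the other problem. Otherwise, it stays within a distance $C\tau$ of some $z\in\Gamma$. Freeze the data at $z$, apply Proposition~\ref{p:copy}, and unfreeze. All the curves involved have a duration at most $C\tau$, and $\omega(C\tau)\le C\omega(\tau)$ by concavity. We obtain a $C(\eta+\tau\omega(\tau))$-copy, and Lemma~\ref{l:step} concludes.

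(ii) By Proposition~\ref{p:copy} and the proof of Lemma~\ref{l:formula}, a trajectory of $\cL_\cG$ starting on $\Gamma$ costs at least $c_*T-C\eta$ on $[0,T]$. By \eqref{e:laplace}, $v_\cG\ge c_*/\lambda-C\eta$ on $\Gamma$.

Conversely, let $y$ be a loop in $S$ with mean cost $c$. Start it at a maximum point of the periodic function $T\mapsto J(y|_{[0,T]})-cT$. Its cost on $[0,T]$ is then at most $cT$ for all $T$, so $\inf_Sv_\cG\le c/\lambda$. Using also uniform motions starting from $\partial S$, we get $\inf_Sv_\cG\le c_*/\lambda$.

Since $v_\cG$ is Lipschitz and $\cZ$-periodic, its oscillation on $S$ is at most $C\eta$. Hence $|v_\cG-v^\cE|\le C\eta$ on $S$. The two problems coincide until $S$ is reached, so dynamic programming extends the bound to $\R^d$.

(iii) Take the copy given by Proposition~\ref{p:copy}. Truncate it, or let it rest at its final point, to give it the duration $T$. This changes its cost and its final point by at most $C\eta$. \qed

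\subsection{The Hamilton-Jacobi equation}\label{s:HJ}

We check that $v^\cE$ solves \eqref{e:HJ}. This is classical away from $\Gamma$. Let $z\in\Gamma$. Dynamic programming, freezing and the Lipschitz continuity of $v^\cE$ give, as $h\to0$,
\begin{equation}\label{e:dpp}
\lambda h\,v^\cE(z)=\inf_y\bigl\{J(y)+v^\cE(y(h))-v^\cE(z)\bigr\}+o(h),
\end{equation}
where $y$ ranges over the frozen effective trajectories of duration $h$ starting at $z$. Let $\phi$ be a test-function and $\phi_0$ its piecewise affine expansion at $z$. By \eqref{e:jensen} and Jensen's inequality, $J(y)+\phi_0(y(h))$ is minimized by a uniform motion on $\Gamma$ followed by a uniform motion in a half-space. For given velocities, it is affine in the switching time. Therefore
\[
\inf_y\bigl\{J(y)+\phi_0(y(h))-\phi_0(z)\bigr\}=-h\max\bigl(\cE(z,D_{x'}\phi),H^{+,L}(z,D\phi^L),H^{-,R}(z,D\phi^R)\bigr).
\]
Comparing with \eqref{e:dpp} when $v^\cE-\phi$ has a local maximum or minimum at $z$ gives the two viscosity inequalities.

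\section{The flux limiter of the comb as $\epsilon\to0$}\label{s:eps}

\subsection{Main result}

\begin{theorem}\label{t:eps}
\begin{enumerate}
\item[(i)] $|E_\epsilon(z,p)-E(z,p)|\le C\epsilon(1+|p|)$ for all $z\in\Gamma$, $p\in\R$ and $\epsilon\in(0,1]$.
\item[(ii)] Under {\rm[G]}, for each $(z,p)$ there is $\epsilon_0>0$ such that $E_\epsilon(z,p)=E(z,p)$ for all $\epsilon\le\epsilon_0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:const} and~\ref{t:var}]
Theorem~\ref{t:eta} bounds $\|v_{\eta,\epsilon}-v^{E_\epsilon}\|_\infty$ by $Cr_\omega(\eta)$, and by $C\eta$ for constant data. Theorem~\ref{t:eps}(i) and Lemma~\ref{l:lim}(iii) give $\|v^{E_\epsilon}-v\|_\infty\le C\epsilon$. For constant data and under [G], Theorem~\ref{t:eps}(ii) with $p=0$ and Lemma~\ref{l:formula} give $v^{E_\epsilon}=v$ for small $\epsilon$.
\end{proof}

In the rest of this section, $z$ and $p$ are fixed and omitted from the notation, and $N=1/\epsilon>2\|g\|_\infty$. Consider the half-planes
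\[
\Pi^+=\{y_1\ge-N/2\},\qquad \Pi^-=\{y_1\le N/2\}.
\]
The geometry $\cG_N$ coincides with $\cG^\pm$ on $\Pi^\pm$, and $\cG^\pm$ coincides with $\cG^0$ on $\Pi^\mp$. A \emph{crossing} of a loop is an arc that joins the two lines $y_1=\pm N/2$ and otherwise lies strictly between them. A loop contained in neither half-plane has $2k\ge2$ crossings, which go alternately to the right and to the left. Between two consecutive crossings, it goes from one of the two lines back to the same line, and stays in $\Pi^+$ or in $\Pi^-$.

\subsection{Proof of Theorem~\ref{t:eps}(i)}

We may assume that $N$ is larger than a constant $C$. For $\cG\in\{\cG_N,\cG^+,\cG^-\}$, let $E_\cG[\Pi]$ be the supremum \eqref{e:E} over the loops contained in $\Pi$. We claim that
\begin{equation}\label{e:cut}
E_\cG\le\max\bigl(E_\cG[\Pi^+],E_\cG[\Pi^-]\bigr)+C(1+|p|)/N .
\end{equation}
Indeed, a loop of duration $T$ has at most $MT/N$ crossings. Cut each of them at a point where $y_1=0$. Each resulting arc lies in $\Pi^+$ or in $\Pi^-$, and a vertical segment of length at most $1$ closes it into a loop. Summing over the arcs gives \eqref{e:cut}.

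Applying \eqref{e:cut} to $\cG_N$, then to $\cG^\pm$, we obtain
\[
E_\epsilon\le E+C(1+|p|)/N,\qquad E\le\max(E_\epsilon,E_{\cG^0})+C(1+|p|)/N .
\]
It remains to bound $E_{\cG^0}$. A loop of $\cG^0$ has zero mean horizontal velocity. Apply Lemma~\ref{l:short} to it with $S'=\R^2$, $\cZ'=\R\times\Z$ and $T=N/(4M)$. The resulting trajectory has a bounded horizontal displacement, so a segment of bounded length closes it into a loop. The average in \eqref{e:E} has changed by at most $C(1+|p|)/N$. The new loop has length at most $N/2$, so it can be translated horizontally into $\Pi^+\cap\Pi^-$. Hence $E_{\cG^0}\le E_\epsilon+C(1+|p|)/N$. \qed

\subsection{Subsolutions and winding loops}

We now assume [G] and prove Theorem~\ref{t:eps}(ii). Constants may depend on the data, on $p$ and on $a,b,g$, but not on $N$. Replacing $\cL^i(w)$ by $\cL^i(w)+pw_2$, we take $p=0$. We use the metric point of view of \cite{FS}. The \emph{$\mu$-cost} of a trajectory is $J(y)+\mu T$, so that $E_\cG\le\mu$ if and only if no loop has a negative $\mu$-cost. Introduce the compact convex sets
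\[
K_i^\mu=\{\xi\in\R^2:\ \xi\cdot w\le\cL^i(w)+\mu\ \text{ for all }w\},
\]
and let $\mu_0$ be the least $\mu$ for which $K_L^\mu\cap K_R^\mu\ne\emptyset$. Let $\Omega^i$ be the interior of $D^i$.

Given compact convex sets $K_L,K_R$ with support functions $\sigma_L,\sigma_R$, a \emph{subsolution} is a Lipschitz function $u$ such that $Du\in K_i$ a.e.\ in $\Omega^i$, for $i=L,R$. The \emph{weight} of a Lipschitz curve is
\[
W(y)=\int_0^T\min\{\sigma_i(\dot y):\ i\text{ such that }y\in D^i\}\,dt .
\]

\begin{lemma}\label{l:sub}
Let $\cG$ be one of $\cG_N,\cG^+,\cG^-,\cG^0$.
\begin{enumerate}
\item[(i)] If $u$ is a subsolution and $y$ is Lipschitz, then $\frac d{dt}u(y)\le\sigma_i(\dot y)$ a.e.\ on $\{y\in D^i\}$. In particular, $u(y(T))-u(y(0))\le W(y)$.
\item[(ii)] $E_\cG\le\mu$ if and only if there is an $e_2$-periodic subsolution for $(K_L^\mu,K_R^\mu)$.
\item[(iii)] If $\cG\ne\cG^0$, then $E_\cG\ge\mu_0$.
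\end{enumerate}
\end{lemma}
\begin{proof}
(i) By mollification, $u(B)-u(A)\le\sigma_i(B-A)$ whenever $[A,B]\subset\Omega^i$. If $w$ is tangent to the $C^1$ interface at $P$, a translation of size $o(h)$ moves $[P,P+hw]$ into $\Omega^i$. Thus, for $i=L,R$ and $h\to0^+$,
\begin{equation}\label{e:tangent}
-h\sigma_i(-w)-o(h)\le u(P+hw)-u(P)\le h\sigma_i(w)+o(h).
\end{equation}
This proves (i), because $\dot y$ is tangent to the interface at almost every time at which $y$ lies on it.

(ii) If the subsolution exists, (i) shows that loops have a nonnegative $\mu$-cost. Conversely, let $u(x)$ be the infimum of the $\mu$-costs of the trajectories from $\Z e_2$ to $x$. It is finite, since a segment closes these trajectories into loops. It is periodic and Lipschitz. Moreover, $u(x+hw)\le u(x)+h(\cL^i(w)+\mu)$ for $x\in\Omega^i$ and small $h>0$, so $Du\in K_i^\mu$ a.e.\ in $\Omega^i$.

(iii) Take $\mu=E_\cG$ and $u$ given by (ii). The sets $K_i^\mu$ are then nonempty. If they were disjoint, we would have $\sigma_L(w)+\sigma_R(-w)<0$ for some $w$, which may be chosen non-horizontal. By [G], $g'$ takes all real values on $(a,b)$ and on $(b,a+1)$. Hence $w$ is tangent to the interface somewhere, and this contradicts \eqref{e:tangent}.
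\end{proof}

The \emph{winding number} of a loop is the integer $y_2(T)-y_2(0)$. The next lemma is a crossing argument of a kind familiar from the theory of geodesics on the torus, see \cite{Ban}.

\begin{lemma}\label{l:planar}
Let $y$ be a Lipschitz curve with $y_1(0)=y_1(T)=\min y_1$ and $h=y_2(T)-y_2(0)\ge0$. One can successively remove from $y$ a number $\lfloor h\rfloor$ of loops of winding number $1$, the remaining pieces being glued by integer translations. In particular, a loop of winding number $n\ne0$ splits into $|n|$ loops of winding number $n/|n|$.
\end{lemma}
\begin{proof}
Let $h\ge1$. It suffices to find $s<t$ with $y(t)=y(s)+e_2$, since removing $[s,t]$ preserves the assumption and lowers $h$ by one. This is clear if $y_1$ is constant. Otherwise, let $t_*$ maximize $y_1$. The arcs $y([0,t_*])+e_2$ and $y([t_*,T])$ both join the two sides of the vertical strip spanned by $y$, and stay in it. The first is above the second on the right side, and is not above it on the left side. Hence they meet. For the last assertion, start the loop at a leftmost point, after a reflection if $n<0$.
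\end{proof}

\subsection{The case $E>\mu_0$}

Take $\mu_1\in(\mu_0,E)$ and $\xi_0\in K_L^{\mu_0}\cap K_R^{\mu_0}$. There is $c>0$ such that
\[
\cL^i(w)+\mu\ge\xi_0\cdot w+c|w|\qquad\text{for all }w,\ \ \mu\ge\mu_1,\ \ i=L,R .
\]
Let $\mu\ge\mu_1$ and suppose that some loop has a negative $\mu$-cost. Its winding number is not zero. By Lemma~\ref{l:planar}, some loop of winding number $\pm1$ has a negative $\mu$-cost, and its Euclidean length is at most $|\xi_0|/c$.

If $N>|\xi_0|/c$, such a loop lies in $\Pi^+$ or in $\Pi^-$. A loop of $\cG_N$ of this kind is therefore a loop of $\cG^+$ or $\cG^-$. A loop of $\cG^\pm$ of this kind either lies in $\Pi^\pm$, or lies in the laminate and can be translated into $\Pi^+\cap\Pi^-$; in both cases it gives a loop of $\cG_N$. Thus, for $\mu\ge\mu_1$, we have $\mu<E_\epsilon$ if and only if $\mu<E$. This proves that $E_\epsilon=E$.

\subsection{The case $E=\mu_0$}

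By Lemma~\ref{l:sub}(iii), this is the only remaining case, and it suffices to prove that $E_\epsilon\le\mu_0$ for large $N$. Two symmetries preserve our class of geometries and [G]. The first is $y_2\mapsto-y_2$. The second is $y_1\mapsto-y_1$ combined with the exchange of $L$ and $R$.

If $K_L^{\mu_0}\cap K_R^{\mu_0}$ contains a point $(q,0)$, then $qy_1$ is a periodic subsolution and we are done. Otherwise, by the first symmetry, we may assume that this set lies below the horizontal axis. Let $\xi_0$ be one of its highest points, let $\Lambda=-\xi_0\cdot e_2>0$, and set $K_i=K_i^{\mu_0}-\xi_0$. From now on, subsolutions and weights refer to $(K_L,K_R)$. We have
\begin{equation}\label{e:norm}
0\in K_L\cap K_R\subset\{\xi_2\le0\},\qquad\sigma_L,\sigma_R\ge0 .
\end{equation}
A loop of winding number $n$ has a $\mu_0$-cost at least $W(y)-n\Lambda$. By Lemma~\ref{l:planar}, it is enough to prove that, for large $N$,
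\begin{equation}\label{e:goal}
W(y)\ge\Lambda\quad\text{for every Lipschitz loop of winding number $1$ in $\cG_N$.}
\end{equation}
We say that $u$ has \emph{increment} $\Lambda$ if $u(y+e_2)=u(y)+\Lambda$. Since $E^\pm\le\mu_0$, Lemma~\ref{l:sub}(ii) provides subsolutions $u^\pm$ for $\cG^\pm$ with increment $\Lambda$. Therefore \eqref{e:goal} holds in $\cG^\pm$.

Let $I_i$ be the projection of $K_i$ on the first axis, let $I=I_L\cap I_R\ni0$, and set
\[
K_0=\{(q,\theta\alpha+(1-\theta)\beta):\ (q,\alpha)\in K_L,\ (q,\beta)\in K_R\}.
\]
This is a compact convex set containing $0$. Each $\xi\in K_0$ gives a subsolution for $\cG^0$ of the form $\xi\cdot y+O(1)$, whose gradient is $(q,\alpha)$ on $\Sigma^L$ and $(q,\beta)$ on $\Sigma^R$. Furthermore,
\begin{equation}\label{e:q}
(q,\Lambda)\in K_0\quad\text{for some }q .
\end{equation}
Indeed, the averages of $Du^+$ over $[-\rho,0]\times[a,b]$ and $[-\rho,0]\times[b,a+1]$ belong to $K_L$ and $K_R$. Their first components differ by $O(1/\rho)$, and their second components satisfy $\theta\alpha+(1-\theta)\beta=\Lambda$. Let $\rho\to\infty$.

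We distinguish three cases, which cover all possibilities.

\paragraph{Case 1: $I\ne\{0\}$, and $K_L$ or $K_R$ has a nonempty interior.}
The vertical sections of $K_0$ above the interior of $I$ are nondegenerate, so $K_0$ has a nonempty interior. By \eqref{e:q}, $\Lambda/2$ is interior to its projection on the second axis. Hence $K_0$ contains two points $(q^-,\Lambda/2)$ and $(q^+,\Lambda/2)$ with $q^-<q^+$.

A loop contained in $\Pi^+$ or $\Pi^-$ satisfies \eqref{e:goal}, so consider one with $2k\ge2$ crossings. Denote by $h$ the vertical displacement of an arc. By Lemma~\ref{l:sub}(i), a crossing to the right has weight at least $q^+N+\Lambda h/2-C$, and a crossing to the left has weight at least $-q^-N+\Lambda h/2-C$. The functions $u^\pm/2$ are subsolutions by \eqref{e:norm}, so an arc between two crossings has weight at least $\Lambda h/2-C$. The displacements $h$ add up to $1$. Thus $W(y)\ge k((q^+-q^-)N-4C)$, which exceeds $\Lambda$ for large $N$.

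\paragraph{Case 2: $I=\{0\}$.}
Here $\min_i\sigma_i(e_1)=\min_i\sigma_i(-e_1)=0$. Consequently, in $\cG^+$, moving in either direction along the half-lines
\[
\cR_t=(-\infty,N]\times\{t\},\qquad t\in\{a,b\}+\Z,
\]
has zero weight, and subsolutions are constant on each of them. By \eqref{e:norm}, the origin is the highest point of the section of $K_L$ or of $K_R$ by the vertical axis. By the second symmetry, we may assume this for $K_R$. The minimax theorem then gives $\inf_{X\in\R}\sigma_R(X,1)=0$. Hence $\cR_b$ is joined to $\cR_{a+1}$ by straight paths of arbitrarily small weight.

Define
\[
u(x)=\inf\{k\Lambda+W(y):\ k\in\Z,\ y\text{ goes from }\cR_{b+k}\text{ to }x\text{ in }\cG^+\}.
\]
We have $u\ge u^+-u^+|_{\cR_b}$. It follows that $u$ is finite, is a subsolution for $\cG^+$ with increment $\Lambda$, and vanishes on $\cR_b$. We also have $u\le0$ on $\cR_{a+1}$. To prove the opposite inequality, consider a curve from $\cR_{b+k}$ to $\cR_{a+1}$, with $k<0$. Prolong it far to the left along these two half-lines, which adds no weight. Its vertical displacement is $|k|+1-\theta$. By Lemma~\ref{l:planar}, it contains $|k|$ loops of winding number $1$, so its weight is at least $|k|\Lambda$. Thus $u=0$ on $\cR_{a+1}$ as well. For any point $B$ on the lines $y_2=b$ and $y_2=a+1$, we deduce that
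\begin{equation}\label{e:rails}
-(B_1-N)^+\sigma_R(-e_1)\le u(B)\le(B_1-N)^+\sigma_R(e_1).
\end{equation}

We show that the variation of $u$ along a loop of $\cG_N$ of winding number $1$ is at most its weight; this is \eqref{e:goal}. Start the loop in $\Sigma^L$. On $\Sigma^L$, every medium available in $\cG_N$ is available in $\cG^+$, so Lemma~\ref{l:sub}(i) applies there. The remaining times form excursions outside $\Sigma^L$. After a translation, such an excursion lies in the strip $b<y_2<a+1$ and joins two points $A$ and $B$ of its boundary. If it stays in $\Pi^+$, Lemma~\ref{l:sub}(i) applies again.

Otherwise, split it at a point $P$ with $P_1<-N/2$. We claim that the part from $P$ to $B$ has weight at least $u(B)$. This follows from \eqref{e:rails} if $B_1\le N$ or $\sigma_R(e_1)=0$. In the opposite case, the arc that follows the last passage through $y_1=0$ uses only the medium $R$. Its weight is at least
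\[
B_1\sigma_R(e_1)-C\ge(B_1-N)\sigma_R(e_1)\ge u(B)
\]
for large $N$. In the same way, the part from $A$ to $P$ has weight at least $-u(A)$. The excursion thus has weight at least $u(B)-u(A)$, as required.

\paragraph{Case 3: $I\ne\{0\}$, and both sets have an empty interior.}
Then $K_i=\{r(1,-m_i):r\in I_i\}$ for some $m_i\in\R$. We construct a subsolution for $\cG_N$ with the same increment as $u^\pm$, which implies \eqref{e:goal}. The construction does not use the sign of $\Lambda$, so both symmetries are available.

Let $\bar m=\theta m_L+(1-\theta)m_R$. By \eqref{e:q}, $\Lambda=-q\bar m$, so $\bar m\ne0$. The symmetries change $(m_L,m_R,\bar m)$ into $(-m_L,-m_R,-\bar m)$ and $(-m_R,-m_L,-\bar m)$ respectively. We may therefore assume that
\[
m_L\le m_R,\qquad\bar m>0 .
\]
Let $m^0(y_2)$ equal $m_i$ in the interior of $\Sigma^i$, and let $\phi$ be a primitive of $m^0$. Then $\phi(t+1)=\phi(t)+\bar m$, and $\phi(t')\ge\phi(t)-C_0$ for $t'\ge t$, where $C_0=\max_i|m_i|$. We take $N>2C_0+2$.

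In $\Pi^+$, we have $\partial_2u^-+m^0\partial_1u^-=0$ a.e. So $u^-$ is constant along the arcs of the curves $y_1=\phi(y_2)+s$ that lie in $\Pi^+$. Setting $U(s)=\lim_{t\to+\infty}u^-(s+\phi(t),t)$, we obtain
\[
u^-(y)=U(y_1-\phi(y_2))\quad\text{for }y_1\ge-1,\qquad U(s-\bar m)=U(s)+\Lambda .
\]
The difference quotients of $U$ belong to $I_L$ and to $I_R$, hence to $I$.

We now continue $u^-$ beyond the right ends of the teeth. For $k\ge1$, let $m^k=m_R$ outside $\Sigma^L$, and
\[
m^k(y)=m_L+(m_R-m_L)\min\bigl(1,k(y_1-N-g(y_2))^+\bigr)\quad\text{on }\Sigma^L .
\]
This function is Lipschitz and nondecreasing in $y_1$. For a.e.\ $y_2$, it is at least $m^0$, with equality on $\Pi^-$. Given $y$, let $Y$ solve $Y'(t)=m^k(Y(t),t)$, $Y(y_2)=y_1$. For $t\le y_2$, we have $Y(t)\le y_1+\phi(t)-\phi(y_2)$, which is at most $y_1+C_0$ and tends to $-\infty$ as $t\to-\infty$. Hence $Y(t)-\phi(t)$ is constant near $-\infty$. Call this constant $\Phi^k(y)$. Then
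\[
\Phi^k(y+e_2)=\Phi^k(y)-\bar m,\qquad\Phi^k(y)=y_1-\phi(y_2)\quad\text{for }y_1\le1 .
\]
Since $m^k$ is nondecreasing in $y_1$, the backward flow preserves order and does not increase distances. So the difference quotients of $\Phi^k$ in $y_1$ lie in $[0,1]$. As $0\in I$, those of $u^k=U\circ\Phi^k$ lie in $I$.

The functions $u^k$ are constant along the flow. They are thus uniformly Lipschitz, and $Du^k=r(1,-m^k)$ a.e., with $r(y)\in I$. On a compact subset of the region $\Omega^i$ of $\cG^+$, we have $m^k=m_i$ for large $k$. Any locally uniform limit $u^\infty$ of a subsequence is therefore a subsolution for $\cG^+$ with increment $\Lambda$. It coincides with $u^-$ for $|y_1|\le1$. The function equal to $u^-$ for $y_1\le0$ and to $u^\infty$ for $y_1\ge0$ is the desired subsolution for $\cG_N$. This completes the proof of Theorem~\ref{t:eps}. \qed

\section{Optimality of the estimates}\label{s:opt}

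\subsection{Main result}

In this section, $c$ and $C$ denote positive constants independent of $\eta$, $\epsilon$ and of the parameters $\kappa,\tau$ introduced below.

\begin{theorem}\label{t:opt}
\begin{enumerate}
\item[(i)] There are constant data such that $\|v_{\eta,\epsilon}-v\|_\infty\ge c\eta$ for every $g$ and all $\eta,\epsilon\in(0,1]$.
\item[(ii)] For $g=0$, $a=0$, $b=1/2$, there are constant data such that $\|v_{\eta,\epsilon}-v\|_\infty\ge c\epsilon-C\eta$ whenever $2/\epsilon\in\frac12+\Z$. Thus {\rm[G]} cannot be dropped from Theorem~\ref{t:const}(ii).
\item[(iii)] For every $g$ satisfying {\rm[G]} and every $\gamma\in(0,1]$, there are $\gamma$-H\"older data such that, for all sufficiently small $\eta$ and $\epsilon$,
\[
\|v_{\eta,\epsilon}-v\|_\infty\ge c\bigl(\eta^{\gamma/(1+\gamma)}+\epsilon\bigr).
\]
\end{enumerate}
\end{theorem}

We specify the data by bounded continuous functions $\cL^i(x,w)$, convex in $w$, on the disc $|w|\le2$. They come from the controls $(w,s)\in\overline B(0,2)\times[0,1]$, with $f^i=w$ and $\ell^i=(1-s)\cL^i(x,w)+sM$, and these satisfy the standing assumptions.

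\subsection{Constant data}

\paragraph{Proof of (i).} Take $\cL^L=0$ and $\cL^R=1$. At the point $(\eta,\eta\epsilon a)\in D^L$, resting shows that $v_{\eta,\epsilon}=0$. An effective trajectory from this point needs a time $\eta/2$ to reach $\Gamma$, so $v\ge(1-e^{-\lambda\eta/2})/\lambda$ there. \qed

\paragraph{Proof of (ii).} Take
\[
\cL^L(w)=|w_1-w_2|-w_2\ge-w_1,\qquad\cL^R(w)=|w_1-w_2|+w_2\ge w_1 .
\]
With $\zeta(t)=\operatorname{dist}(t,\Z)$, the running cost in the laminate is $|\dot y_1-\dot y_2|-\frac d{dt}\zeta(y_2)$ a.e. Translate $\cG^\pm$ so that the teeth end on $y_1=0$. Let $u=\zeta(y_2-y_1)-\zeta(y_2)$ on the side of the laminate, and $u=|y_1|$ on the other side. This function is periodic and Lipschitz. Along any trajectory, $\frac d{dt}u(y)\le\cL_{\cG^\pm}(y,\dot y)$ a.e.; on $\{y_1=0\}$, use that $u=0$ and $\cL^i(0,w_2)\ge0$. Since resting is free, $E(0)=0$. By Lemma~\ref{l:formula}, $v=0$ on $\Gamma$.

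In $\cG_N$, with $2N\in\frac12+\Z$, consider the polygonal loop
\[
(-N,0)\to(N,2N)\to(N,2N-\tfrac12)\to(-N,-\tfrac12)\to(-N,0),
\]
covered with $|\dot y_2|=1$. Each oblique side costs $-1/2$. The vertical sides are free, because $\cL^R(-e_2)=\cL^L(e_2)=0$. Hence $E_\epsilon(0)\ge1/(4N+1)$. We conclude by Lemma~\ref{l:formula} and Theorem~\ref{t:eta}(ii). \qed

\subsection{Data depending on the state}

We prove (iii), with $\epsilon\|g\|_\infty<1/2$. We first treat each term with data adapted to one scale, then assemble these data.

\paragraph{Step 1: the term $\epsilon$.}
For $0<\kappa\le1/N$ and a constant $A\ge2$ chosen below, take
\[
\cL^i(w)=A|w-w^i|-w_2,\qquad w^L=(1,\theta\kappa),\quad w^R=(-1,(1-\theta)\kappa).
\]
In the laminate, start on the line $y_2=a$ and use $w^L$, then $w^R$, each during the time $1/\kappa$. This loop costs $-1$, so $E(0)\ge\kappa/2$.

To bound $E_\epsilon(0)$, fix a smooth $1$-periodic function $\psi\ge0$ of mean $1$, supported in $(a,b)+\Z$. Let $\zeta'=\psi-1$ and
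\[
u(y)=\zeta(y_2)+\kappa\psi(y_2)\,|y_1-N-g(y_2)| .
\]
This function is periodic, and its restriction to each set $D^i$ of $\cG_N$ extends to a $C^1$ function. It suffices to consider loops in $\{|y_1|\le3N\}$. There,
\[
Du+e_2=(\mp\kappa\psi,\ \psi+O(\kappa N)),
\]
with the minus sign in $D^L$ and the plus sign in $D^R$. This vector is bounded independently of $\kappa$ and $N$, and we choose $A$ larger than its norm. Then, in $D^i$,
\[
Du\cdot w-\cL^i(w)\le(Du+e_2)\cdot w^i\le C\kappa^2N .
\]
Integrating along loops, we find $E_\epsilon(0)\le\kappa/4$ if $\kappa\le c_0\epsilon$, for a small constant $c_0$. The last two terms in the definition of $c_*$ are at least $A-2\ge0$. Lemma~\ref{l:formula} and Theorem~\ref{t:eta}(ii) now give
\begin{equation}\label{e:low1}
v_{\eta,\epsilon}-v\ge\frac\kappa{4\lambda}-C\eta\quad\text{on }\Gamma,\qquad\text{if }\kappa\le c_0\epsilon .
\end{equation}
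Incidentally, this shows that the threshold $\epsilon_0$ in Theorem~\ref{t:const} cannot be chosen uniformly over bounded sets of data.

\paragraph{Step 2: the term $\eta^{\gamma/(1+\gamma)}$.}
For small $\tau$, let $\beta=\tau^\gamma\le1/2$ and $h(t)=\beta\sin(t/\tau)$. The $\gamma$-H\"older constant of $h$ is at most $2$, and the mean of $|h|$ is $\bar h=2\beta/\pi$. Take
\[
\cL^L(x,w)=|w_1|+|w_2-1|+h(x_2),\qquad\cL^R(x,w)=|w_1|+|w_2-1|-h(x_2).
\]
By Lemma~\ref{l:lim}(i), the effective motion along $\Gamma$ with the velocity $e_2$ has a running cost at most $-|h|$. Hence
\begin{equation}\label{e:up}
v\le-\bar h/\lambda+C\beta\tau\quad\text{on }\Gamma .
\end{equation}

In the comb, to gain $|h|$ at all heights one has to travel back and forth along the teeth. Let $\eta\le\tau$. In the half-plane $\{x_1\le\eta/2\}$, only the medium $L$ is available in the interior of $\eta\epsilon\Sigma^L$. The running cost in this half-plane is thus at least $|w_1|+|w_2-1|+h^-(x_2)$, where $h^-=h$ at the heights of that interior and $h^-=-|h|$ at the other heights. Averaging first over the period $\eta\epsilon$, then over the period of $h$, we get, for all $s,t$,
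\[
\Bigl|\int_s^th^-+(1-\theta)\bar h\,(t-s)\Bigr|\le C\beta\tau+C\beta\frac\eta\tau|t-s| .
\]
The same holds in $\{x_1\ge-\eta/2\}$ for a function $h^+$, with $\theta$ in place of $1-\theta$.

Let $\vartheta=\max(\theta,1-\theta)<1$, and consider an arc of duration $T$ in one of these half-planes. We have
\[
h^\pm(y_2)\ge h^\pm(y_2)\dot y_2-\beta|\dot y_2-1|,\qquad y_2(T)-y_2(0)\le T+\int_0^T|\dot y_2-1|\,dt .
\]
As $2\beta\le1$, it follows that, for some constant $C_1$,
\[
J(y)\ge\int_0^T|\dot y_1|\,dt-C_1\beta\tau-\Bigl(\vartheta\bar h+C\beta\frac\eta\tau\Bigr)T .
\]
Assume that $2C_1\beta\tau\le\eta\le4C_1\beta\tau$, which implies $\eta\le\tau$ for small $\tau$. Cut a trajectory starting on $\Gamma$ at its alternate hitting times of the lines $x_1=\eta/2$ and $x_1=-\eta/2$. Each arc lies in one of the two half-planes, and all but the last satisfy $\int|\dot y_1|\ge\eta/2\ge C_1\beta\tau$. The cost on $[0,T]$ is therefore at least $-(\vartheta\bar h+C\beta^2)T-\eta$. With \eqref{e:laplace} and \eqref{e:up}, we obtain for small $\tau$
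\begin{equation}\label{e:low2}
v_{\eta,\epsilon}-v\ge\frac{(1-\vartheta)\bar h}\lambda-C(\beta^2+\beta\tau)\ge c\,\eta^{\gamma/(1+\gamma)}\quad\text{on }\Gamma .
\end{equation}

\paragraph{Step 3: a single set of data.}
For each large $n$, consider the data of Step~1 with $\kappa=c_02^{-n}$ and those of Step~2 with $2C_1\tau^{1+\gamma}=2^{-n}$. They serve respectively for $\epsilon\in[2^{-n},2^{1-n}]$ and for $\eta\in[2^{-n},2^{1-n}]$. Place all these data on successive horizontal bands, of height $T_n$ for the index $n$. Separate the bands by gaps of height $1$, in which the Lagrangians are interpolated linearly in $x_2$, and continue the first data below the first band. The resulting data are bounded, convex in $w$ and $\gamma$-H\"older in $x$.

Speeds are at most $2$, and $E(z,\cdot)$ depends only on the data at $z$. Hence, at the center of a band, the data outside the band affect $v_{\eta,\epsilon}$ and $v$ by at most $Ce^{-\lambda T_n/4}$. Choose $T_n$ so that this is less than $4^{-n}$. Then \eqref{e:low1} and \eqref{e:low2} give
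\[
\|v_{\eta,\epsilon}-v\|_\infty\ge\max\bigl(c\epsilon-C\eta,\ c\,\eta^{\gamma/(1+\gamma)}\bigr)
\]
for all small $\eta$ and $\epsilon$. Distinguishing whether or not $c\epsilon\ge2C\eta$, we obtain (iii). \qed

\end{document}
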